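\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\NP}{\mathcal{NP}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\pts}[1]{\underline{#1}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\HTP}{HTP}
\DeclareMathOperator{\rad}{rad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{inthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
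\newtheorem{indefn}[inthm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Classifying root-finding problems in orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a monic polynomial $f\in\Z[X]$, and consider the problem of deciding whether $f$ has a root in a given order. We ask for which $f$ this is easy, and for which $f$ it is undecidable. For separable $f$ of degree less than $23^3=12167$ we show that the problem is NP-complete unless it coincides with the problem for some $X^{2^k}+1$, which is solvable in polynomial time. The same holds in every degree if the Galois group is solvable, if the roots are real, or if Tate's question on simple finite flat group schemes over $\Z$ has a positive answer. For arbitrary $f$ we show that the problem either coincides with that of a separable polynomial, or is Turing equivalent to Hilbert's Tenth Problem over a finite list of number fields attached to $f$. With recent work on Hilbert's Tenth Problem, this classifies all polynomials with real roots as trivial, NP-complete or undecidable. The main ingredient is a structure theorem: a connected reduced order whose spectrum has a Taylor operation is an iterated torsor under finite flat group schemes.
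\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

This paper is about deciding whether a fixed equation can be solved in a given order. By an \emph{order} we mean a commutative ring that is free of finite rank as a $\Z$-module. As input to an algorithm, it is given by the multiplication table of a basis.

\begin{indefn}
For a non-zero order $R$, the problem $\Pi_R$ asks whether there is a ring homomorphism from $R$ to a given order $A$. For $f\in\Z[X]$ monic and non-constant we put $\Pi_f=\Pi_{\Z[X]/(f)}$; this asks whether $f$ has a root in $A$. Two orders $R,R'$ are \emph{equivalent}, written $R\sim R'$, if there are homomorphisms $R\to R'$ and $R'\to R$. We write $f\sim g$ for $\Z[X]/(f)\sim\Z[X]/(g)$.
\end{indefn}

Equivalent orders define the same problem. The problems $\Pi_f$ were introduced by Spelier \cite{Spe}, who showed that it suffices to consider monic $f$, and that $\Pi_f\in\NP$ when $f$ is separable. He deduced $\Pi_{X^n+1}\in\P$ from the algorithms of Lenstra and Silverberg for roots of unity \cite{LS17}. He also proved NP-completeness for almost all $f$ of each degree at least $2$, classified the polynomials of degree at most $3$, and conjectured that every separable $f$ gives a problem that is in $\P$ or NP-complete. Finally, he reduced Hilbert's Tenth Problem over $\Q(i)$ to $\Pi_{(X^2+1)^2}$.

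Two questions remain. Which polynomials are the easy ones? And which are the undecidable ones?

The first question turns out to be tied to a question of Tate. We say that a prime $p$ \emph{has Tate's property} if $\Z/p\Z$ and $\mu_p$ are the only simple commutative finite flat group schemes over $\Z$ of $p$-power order. Tate asked whether all primes have this property. It is known for $p\le19$; see \cite{DS}.

\begin{inthm}[Theorem~\ref{thm:class}]
\label{inthm:sep}
Let $f\in\Z[X]$ be monic and separable of degree $n\geq1$, with splitting field $K$. Assume that for each prime $p\geq23$ at least one of the following holds:
\begin{itemize}
\item[(a)] $p^3>n$, or $f$ is irreducible and $p^3\nmid n$;
\item[(b)] $K$ contains no primitive $p$-th root of unity;
\item[(c)] $\Gal(K/\Q)$ is solvable;
\item[(d)] $p$ has Tate's property.
\end{itemize}
Then $\Pi_f\in\P$ if $f\sim X^{2^k}+1$ for some $k\geq0$, and $\Pi_f$ is NP-complete otherwise.
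\end{inthm}

The assumption holds automatically for $n<12167$. The case $k=0$ means that $f$ has an integer root. An irreducible $f$ is equivalent to $X^{2^k}+1$ exactly when $\Z[X]/(f)\cong\Z[\zeta_{2^{k+1}}]$. For example, the $n$-th cyclotomic polynomial gives an NP-complete problem whenever $n$ is not a power of $2$.

For the second question, define a \emph{core} of $f$ to be a monic divisor $g$ of $f$ of least degree among those with a root in $\Z[X]/(f)$. Then $g\sim f$. For a number field $K$, let $\HTP(K)$ be the problem of deciding whether a finite system of polynomial equations over $K$ has a solution in $K$.

\begin{inthm}[Theorem~\ref{thm:insep}]
\label{inthm:insep}
Let $f\in\Z[X]$ be monic and non-constant, and let $g$ be a core of $f$. If $g$ is separable, then $\Pi_f\in\NP$. Otherwise $\Pi_f$ is Turing equivalent to the disjoint union of the problems $\HTP(\Q(\alpha))$, where $\alpha$ runs over the multiple roots of $g$.
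\end{inthm}

The first case occurs exactly when $\rad f$, the product of the distinct monic irreducible factors of $f$, has a root in $\Z[X]/(f)$. This can be tested by an algorithm. A special case of Theorem~\ref{inthm:insep} is the converse of Spelier's reduction for $(X^2+1)^2$.

Hilbert's Tenth Problem has recently been shown to be undecidable over $\Q$ \cite{OAI}, over three real quadratic fields \cite{Sun}, and by Bhargava and Burungale \cite{BB} over all totally real number fields. The last paper also covers all number fields under the $abc$ conjecture. The next two theorems use \cite{BB}.

\begin{inthm}[Theorem~\ref{thm:real}]
\label{inthm:real}
Let $f\in\Z[X]$ be monic and non-constant, with only real roots. If $f$ has an integer root, then $\Pi_f$ is trivial. If it has none, then $\Pi_f$ is NP-complete when $\rad f$ has a root in $\Z[X]/(f)$, and undecidable otherwise.
\end{inthm}

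For instance, $\Pi_{(X^2-2)^2}$ is undecidable. Our methods apply to all orders $R$, and hence to all systems of equations over $\Z$ with finitely many complex solutions (Remark~\ref{rem:systems}).

\begin{inthm}[Theorem~\ref{thm:tri}]
\label{inthm:tri}
Assume that every prime has Tate's property and that the $abc$ conjecture holds over every number field. Let $R$ be a non-zero order. If $R\sim\Z[X]/(X^{2^k}+1)$ for some $k\geq0$, then $\Pi_R\in\P$. If not, then $\Pi_R$ is NP-complete when $R$ is equivalent to a reduced order, and undecidable otherwise.
\end{inthm}

\begin{rem}
The classification falls short of being unconditional in two places. We cannot remove the assumption in Theorem~\ref{inthm:sep}, although a counterexample to its conclusion would answer Tate's question negatively. And when no multiple root of an inseparable core is totally real, we obtain undecidability only under $abc$. By Theorem~\ref{inthm:insep}, proving it outright for such an $f$ amounts to settling Hilbert's Tenth Problem over one of the fields concerned. Theorems~\ref{inthm:sep} and~\ref{inthm:insep} do not depend on the preprints \cite{OAI,Sun,BB}.
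\end{rem}

\subsection{Overview of the paper}
The NP-completeness proofs in \cite{Spe} use constructions adapted to the Galois group and the discriminant of $f$. We use a single reduction, borrowed from the algebraic theory of constraint satisfaction \cite{BJK,BBKO}, and then determine the orders for which it fails. Section~\ref{section:alg} recalls what we need about finite algebras. Section~\ref{section:pos} treats cores and the easy cases. Section~\ref{section:red} shows that for a reduced core $R$ the problem is NP-complete unless $Y=\Spec R$ admits a morphism $Y^k\to Y$ that is a Taylor operation.

Section~\ref{section:taylor} is the heart of the paper. Congruence modulo a prime ideal is a solvable congruence on the algebra $Y(\overline\Q)$. If $Y$ is connected, then by Minkowski's theorem these congruences together link all points. This gives a nilpotent Mal'cev operation on $Y$, whose central series turns $Y$ into a tower of torsors under simple group schemes over $\Z$. If these are all of the form $\Z/p\Z$ or $\mu_p$, we show that $R$ is a tensor product of rings $\Z[X]/(X^n\pm1)$. In Section~\ref{section:exotic} we exclude other group schemes under the assumptions of Theorem~\ref{inthm:sep}. Section~\ref{section:undec} deals with non-reduced cores and proves the remaining theorems.

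\section{Results on finite algebras}
\label{section:alg}

A \emph{finite algebra} is a non-empty finite set $\Omega$ with a family of operations $\Omega^k\to\Omega$. A \emph{term} is an operation obtained from these and from the projections by composition. A \emph{congruence} is an equivalence relation respected by all the operations. The congruences form a lattice, with least element $0$ and greatest element $1$.

\begin{defn}
An operation $t$ is \emph{idempotent} if $t(x,\ldots,x)=x$. It is a \emph{Taylor operation} if it is idempotent and, for each position $i$, satisfies an identity $t(u_1,\ldots,u_k)=t(v_1,\ldots,v_k)$ in which all $u_j,v_j$ are among two variables $x,y$ and $u_i\neq v_i$. A \emph{Mal'cev operation} is an operation $m$ with $m(x,y,y)=m(y,y,x)=x$.
\end{defn}

\begin{thm}[Taylor \cite{Tay}]
\label{thm:taylor}
Let $\mathcal C$ be a set of idempotent operations on $\Omega$ that contains the projections and is closed under composition. If $\mathcal C$ contains no Taylor operation, then there is a map $\xi$ from $\mathcal C$ to the set of projections on $\{0,1\}$ that preserves arities and composition and sends each $i$-th projection to the $i$-th projection.
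\end{thm}

\begin{defn}
\label{defn:comm}
The \emph{commutator} $[\alpha,\beta]$ of two congruences is the least congruence $\delta$ with the following property. For every term $t$ and all tuples $a\equiv b\pmod\alpha$ and $c\equiv d\pmod\beta$,
\[
t(a,c)\equiv t(a,d)\pmod\delta\quad\Longrightarrow\quad t(b,c)\equiv t(b,d)\pmod\delta.
\]
A congruence is \emph{solvable} if repeated application of $\alpha\mapsto[\alpha,\alpha]$ takes it to $0$. The algebra is \emph{solvable} if $1$ is solvable, and \emph{nilpotent} if the lower central series $1,[1,1],[1,[1,1]],\ldots$ reaches $0$. A congruence $\eta$ is \emph{central} if $[1,\eta]=0$.
\end{defn}

\begin{thm}[Hobby--McKenzie {\cite[Chapter~7 and Theorem~9.6]{HM}}]
\label{thm:hm}
In a finite algebra, a join of solvable congruences is solvable. A finite solvable algebra with a Taylor term has a Mal'cev term.
\end{thm}

\begin{thm}[{\cite[Chapters~4 and~5]{FM}}]
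\label{thm:fm}
Consider finite algebras $(\Omega,m)$ with $m$ a Mal'cev operation. Their commutator is monotone and distributes over joins in each argument. Nilpotency passes to subalgebras, quotients and finite products. A congruence $\eta$ is central if and only if
\begin{equation}
\label{eq:medial}
\begin{split}
&m\bigl(m(x_1,y_1,z_1),m(x_2,y_2,z_2),m(x_3,y_3,z_3)\bigr)\\
&\qquad=m\bigl(m(x_1,x_2,x_3),m(y_1,y_2,y_3),m(z_1,z_2,z_3)\bigr)
\end{split}
\end{equation}
holds whenever $x_i\equiv y_i\pmod\eta$ for $i=1,2,3$.
\end{thm}

We need two standard consequences, and include their short proofs.

\begin{lem}
\label{lem:central}
Let $m$ be a Mal'cev operation and $\eta$ a central congruence of $(\Omega,m)$. The maps $\tau_{x,y}\colon z\mapsto m(x,y,z)$ with $(x,y)\in\eta$ form an abelian group $V_\eta$, which acts freely on $\Omega$ with the $\eta$-classes as orbits. Writing the action additively, we have
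\begin{equation}
\label{eq:affine}
m(g+a,h+b,k+c)=(g-h+k)+m(a,b,c)\qquad(g,h,k\in V_\eta).
\end{equation}
\end{lem}
\begin{proof}
Let $\tau=\tau_{x,y}$. In \eqref{eq:medial} take $(z_1,z_2,z_3)=(a,b,c)$, take all $y_i=y$, and let $(x_1,x_2,x_3)$ be $(x,y,y)$, $(y,y,x)$ or $(x,x,x)$. This gives
\[
m(\tau a,b,c)=m(a,b,\tau c)=m(\tau a,\tau b,\tau c)=\tau m(a,b,c).
\]
In particular $\tau c=m(\tau a,a,c)$, so $\tau$ is determined by its value at any one point. Also $\tau\tau_{x',y'}=\tau_{\tau x',y'}=\tau_{x',y'}\tau$. As $\tau_{x,y}$ preserves each $\eta$-class and sends $y$ to $x$, the first assertions follow, with $\tau_{x,y}^{-1}=\tau_{y,x}$. The displayed equalities now give $m(a,\tau b,c)=\tau^{-1}m(a,b,c)$, and \eqref{eq:affine} follows.
\end{proof}

By \eqref{eq:affine}, the orbits of any subgroup $V\subset V_\eta$ form a central congruence, whose group is $V$.

\begin{lem}
\label{lem:perm}
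Let $m$ be a Mal'cev operation with $(\Omega,m)$ nilpotent. Then $x\mapsto m(x,y,z)$ is a permutation for all $y,z\in\Omega$.
\end{lem}
\begin{proof}
We use induction on $|\Omega|$, and may assume $|\Omega|>1$. The last non-zero member $\eta$ of the lower central series is central. If $m(x,y,z)=m(x',y,z)$, the induction hypothesis for $\Omega/\eta$ gives $x'=g+x$ with $g\in V_\eta$. Then $g=0$ by \eqref{eq:affine}.
\end{proof}

\section{Cores and positive results}
\label{section:pos}

In this section we choose a convenient order in each equivalence class, and collect the upper bounds on complexity. We write $R_\red$ for the quotient of $R$ by its nilradical; this is again an order.

\begin{defn}
A non-zero order is a \emph{core} if all its endomorphisms are injective.
\end{defn}

\begin{lem}
\label{lem:core}
Let $R$ be a non-zero order. Among the orders that are quotients of $R$ and admit a homomorphism to $R$, let $R_0$ be one of least rank.
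\begin{enumerate}
\item The order $R_0$ is a core, and $R_0\sim R$.
\item The order $R_0$ is reduced if and only if $R$ is equivalent to a reduced order, if and only if there is a homomorphism $R_\red\to R$.
\item Every endomorphism of a reduced core is an automorphism.
\item If $R$ is a domain, then $R_0=R$. Equivalent domains are isomorphic.
\end{enumerate}
\end{lem}
\begin{proof}
The image of a non-injective endomorphism of $R_0$ would contradict minimality, which proves (1). If $R_0$ is reduced, then $R\to R_0\to R$ factors through $R_\red$. A homomorphism $R_\red\to R$ gives $R\sim R_\red$. If $R\sim R'$ with $R'$ reduced, then a composite $R_0\to R'\to R_0$ is injective, so $R_0$ is reduced. This proves (2). A reduced order embeds in a finite product of number fields, so it has finitely many endomorphisms, and the injective ones have finite order. This proves (3). Every non-zero ideal of a domain $R$ has finite index, so $R_0=R$; the rest of (4) follows from (3).
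\end{proof}

We call $R_0$ a core of $R$. The orders that are quotients of $\Z[X]/(f)$ are the rings $\Z[X]/(g)$ with $g$ a monic divisor of $f$, so this agrees with the definition in the introduction.

\begin{rem}
\label{rem:systems}
Let $S$ be the coordinate ring of a finite system of equations over $\Z$ with finitely many complex solutions. The orders that are quotients of $S$ have bounded rank; let $R$ be one of largest rank. For any homomorphism from $S$ to an order $A$, the image of $S$ in $R\times A$ projects isomorphically onto $R$. So the solutions of the system in $A$ correspond to $\Hom(R,A)$.
\end{rem}

\begin{prop}
\label{prop:np}
If $R$ is reduced, then $\Pi_R\in\NP$.
\end{prop}
\begin{proof}
Each element of a basis of $R$ is a root of a fixed separable polynomial. The roots of such a polynomial in $A$ have length polynomial in the length of $A$, by the proof of \cite[Theorem~3.4]{Spe}. So the images of the basis elements form a certificate.
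\end{proof}

\begin{defn}
Put $C_k=\Z[X]/(X^{2^k}+1)$ for $k\geq0$. A \emph{twisted group ring} is an order isomorphic to $\bigotimes_{i=1}^r\Z[X_i]/(X_i^{n_i}-\varepsilon_i)$, with $r\geq0$, $n_i\geq1$ and $\varepsilon_i\in\{\pm1\}$.
\end{defn}

\begin{prop}
\label{prop:easy}
A non-empty finite direct product of twisted group rings is equivalent to some $C_k$. For every $k$ we have $\Pi_{C_k}\in\P$.
\end{prop}
\begin{proof}
We have $\Z[X]/(X^n-1)\sim\Z=C_0$. If $n=2^ks$ with $s$ odd, then $X\mapsto X$ and $X\mapsto X^s$ show that $\Z[X]/(X^n+1)\sim C_k$. There are homomorphisms $C_0\to C_1\to\cdots$. Hence a tensor product of rings $C_k$ is equivalent to the one with the largest index, and a direct product to the one with the smallest index. The last assertion is \cite[Theorem~3.12]{Spe}.
\end{proof}

\section{A reduction and NP-completeness}
\label{section:red}

Let $\cF$ be the category of schemes $Y=\Spec R$ with $R$ a non-zero reduced order. It is closed under products over $\Z$. We write $\pts Y=Y(\overline\Q)$. This is a finite set with a Galois action, and its size is the rank of $R$. The \emph{splitting field} of $Y$, or of $R$, is the field of definition of all its points.

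Since $R$ embeds in the ring of functions $\pts Y\to\overline\Q$, a morphism in $\cF$ is determined by its effect on points. Thus identities between morphisms can be checked on points. Every non-empty Galois-stable subset of $\pts Y$ is $\pts Z$ for a unique closed subscheme $Z\in\cF$, its \emph{closure}. A morphism $Y'\to Y$ in $\cF$ factors through $Z$ as soon as it maps $\pts Y'$ into $\pts Z$. An \emph{operation on $Y$} is a morphism $Y^k\to Y$.

The following reduction is the standard one for constraint satisfaction problems, in the form given in \cite{BBKO}, transferred to orders.

\begin{prop}
\label{prop:hard}
Let $R$ be a reduced core such that $Y=\Spec R$ has no Taylor operation. Then $\Pi_R$ is NP-complete.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:np} we only need to prove hardness. We reduce from the following NP-complete problem \cite{Sch}: given Boolean variables $v$ and triples $c=(v_1,v_2,v_3)$ of variables, decide whether some assignment makes exactly one entry of each triple true.

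Let $\delta_1,\delta_2,\delta_3\colon Y^2\to Y^3$ send $(x,y)$ to $(x,y,y)$, $(y,x,y)$ and $(y,y,x)$ respectively. Let $A$ be the subring of $\prod_vR^{\otimes2}\times\prod_cR^{\otimes3}$ consisting of the families $((a_v),(a_c))$ with $\delta_i^*a_c=a_{v_i}$ for all $c=(v_1,v_2,v_3)$ and all $i$. It is an order. It is the kernel of an integer matrix of polynomial size, so its multiplication table can be computed in polynomial time. A homomorphism $R\to A$ is a family of operations $g_v\colon Y^2\to Y$ and $g_c\colon Y^3\to Y$ with
\begin{equation}
\label{eq:minor}
g_c\circ\delta_i=g_{v_i}\qquad\text{for all }c=(v_1,v_2,v_3)\text{ and all }i.
\end{equation}

Given a satisfying assignment, let $g_v$ be the first projection if $v$ is true and the second if $v$ is false, and let $g_c$ be the projection onto the true position of $c$. Then \eqref{eq:minor} holds.

Conversely, suppose \eqref{eq:minor} holds. The restriction $\hat g$ of an operation $g$ to the diagonal is an automorphism of $Y$, by Lemma~\ref{lem:core}(3), and $\hat g_c=\hat g_{v_i}$. Replacing each $g$ by $\hat g^{-1}\circ g$, we may assume that all our operations are idempotent. Apply Theorem~\ref{thm:taylor} to the set of all idempotent operations on $Y$. The projections $\xi(g_v)$ and $\xi(g_c)$ again satisfy \eqref{eq:minor}. Declaring $v$ true when $\xi(g_v)$ is the first projection therefore gives a satisfying assignment.
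\end{proof}

\section{Orders with a Taylor operation}
\label{section:taylor}

We now study the orders to which Proposition~\ref{prop:hard} does not apply. In this section $K$ is a Galois number field containing the splitting fields of the schemes under discussion, and $\O$ is its ring of integers. Thus $\pts Y=\Hom(R,\O)$ for $Y=\Spec R$. All group schemes are commutative, finite and flat over $\Z$. They belong to $\cF$, since their generic fibres are \'etale.

\subsection{Mal'cev operations}
For a non-zero ideal $I\subset\O$, let $\theta_I$ be the equivalence relation on $\pts Y$ given by congruence modulo $I$. It is respected by every operation on $Y$. Two distinct points are congruent modulo only finitely many ideals. So there is an $N$ such that $\theta_I=0$ whenever $I$ is a product of at least $N$ maximal ideals.

\begin{lem}
\label{lem:conn}
Let $Y\in\cF$ be connected. Then $Y_\O$ is connected, and the join of the relations $\theta_\p$ over all maximal ideals $\p$ is $1$. Moreover every power $Y^k$ is connected.
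\end{lem}
\begin{proof}
The scheme $Y_\O$ is the union of its sections $a\in\pts Y$, and two sections meet exactly when they are congruent modulo some $\p$. So the classes of $\bigvee_\p\theta_\p$ correspond to the connected components of $Y_\O$. If $\sigma$ lies in the inertia group of $\p$, then $\sigma a\equiv a\pmod\p$ for all $a$. The inertia groups generate $\Gal(K/\Q)$ by Minkowski's theorem, so each class is Galois-stable. The corresponding idempotent of $R\otimes\O$ therefore lies in $R$, and there is only one class. Changing one coordinate at a time, we see that there is also only one class in $\pts Y^k$.
\end{proof}

\begin{lem}
\label{lem:comm}
Equip $\pts Y$ with any family of operations on $Y$. Then $[\theta_I,\theta_J]\leq\theta_{IJ}$.
\end{lem}
\begin{proof}
A term is a morphism $t\colon Y^j\times Y^k\to Y$. View $r\in R$ as a function on $\pts Y$, and write $t^*r=\sum_iu_i\otimes v_i$ with $u_i\in R^{\otimes j}$ and $v_i\in R^{\otimes k}$. If $a\equiv b\pmod I$ and $c\equiv d\pmod J$, then
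\begin{multline*}
r(t(a,c))-r(t(a,d))-r(t(b,c))+r(t(b,d))\\
=\sum_i\bigl(u_i(a)-u_i(b)\bigr)\bigl(v_i(c)-v_i(d)\bigr)\in IJ.
\end{multline*}
So $\theta_{IJ}$ has the property in Definition~\ref{defn:comm}.
\end{proof}

\begin{prop}
\label{prop:malcev}
Let $Y\in\cF$ be connected. If $Y$ has a Taylor operation, then it has a Mal'cev operation. For every Mal'cev operation $m$ on $Y$, the algebra $(\pts Y,m)$ is nilpotent.
\end{prop}
\begin{proof}
Let $t$ be a Taylor operation. By Lemma~\ref{lem:comm}, each $\theta_\p$ is a solvable congruence of $(\pts Y,t)$. By Lemma~\ref{lem:conn} and Theorem~\ref{thm:hm}, this algebra is solvable and has a Mal'cev term. Every term is an operation on $Y$.

In $(\pts Y,m)$ the commutator distributes over joins. By Lemmas~\ref{lem:conn} and~\ref{lem:comm} and induction, the $k$-th member of the lower central series is contained in the join of all $\theta_{\p_1\cdots\p_k}$. This is $0$ for $k\geq N$.
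\end{proof}

\subsection{Quotients and torsors}
We call a morphism $Y\to Y'$ in $\cF$ a \emph{quotient map} if it is faithfully flat. Products and composites of quotient maps are quotient maps. For a quotient map, $Y\times_{Y'}Y$ is a closed subscheme of $Y^2$ that is flat over $\Z$, so it lies in $\cF$. Faithfully flat descent therefore gives the following: a morphism $Y\to W$ in $\cF$ that is constant on the fibres of $\pts Y\to\pts Y'$ factors uniquely through $Y'$. We then say that it \emph{descends}.

\begin{lem}
\label{lem:quot}
Let $m$ be a Mal'cev operation on $Y\in\cF$ with $(\pts Y,m)$ nilpotent, and let $\eta$ be a Galois-stable congruence. Then there is a quotient map $Y\to Y/\eta$ which on points is $\pts Y\to\pts Y/\eta$, and $m$ induces a Mal'cev operation on $Y/\eta$.
\end{lem}
\begin{proof}
Let $Z\subset Y^2$ be the closure of $\eta$. We first show that the second projection $Z\to Y$ is flat. Fix $o\in\pts Y=Y(\O)$, and let $F\subset Y_\O$ be the schematic closure of the $\eta$-class of $o$. It is flat over the Dedekind ring $\O$. Consider the endomorphism
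\[
\Phi\colon(x,y)\mapsto(m(x,o,y),y)
\]
of $(Y^2)_\O$. By Lemma~\ref{lem:perm} it permutes $\pts Y^2$. So some power of $\Phi$ is the identity, and $\Phi$ is an automorphism. By Lemma~\ref{lem:perm} for $\pts Y/\eta$, we have $m(x,o,y)\equiv y$ if and only if $x\equiv o\pmod\eta$. Hence $\Phi(F\times_\O Y_\O)$ and $Z_\O$ have the same generic fibre. Both are closed subschemes that are flat over $\O$, so they are equal. Thus $Z_\O\to Y_\O$ is flat, and so is $Z\to Y$.

The relation $Z$ is reflexive and symmetric, as one checks on points. In particular both projections are finite locally free. Then $Z\times_YZ$ lies in $\cF$, so transitivity can be checked on points too. By Grothendieck's theorem on finite locally free equivalence relations \cite[Exp.~V, Th\'eor\`eme~4.1]{SGA3}, there is a subring $R'\subset R$ such that $Y\to Y'=\Spec R'$ is faithfully flat and $Z=Y\times_{Y'}Y$. Put $Y/\eta=Y'$. The composite of $m$ with $Y\to Y'$ descends to $Y'^3$.
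\end{proof}

\begin{lem}
\label{lem:torsor}
In Lemma~\ref{lem:quot}, assume that $\eta$ is central. Then there is a group scheme $G_\eta$ with $\pts G_\eta=V_\eta$, and the action of $V_\eta$ extends to an action of $G_\eta$ that makes $Y\to Y/\eta$ a $G_\eta$-torsor. The map $(x,y)\mapsto\tau_{x,y}$ extends to a quotient map $d\colon Z\to G_\eta$, where $Z$ is the closure of $\eta$.
\end{lem}
\begin{proof}
Applying $m$ coordinatewise gives a Mal'cev operation on $Z$, and $(\pts Z,m)$ is nilpotent. Let the Galois group act on $V_\eta$ by conjugation. The surjection $\pts Z\to V_\eta$ given by $(g+y,y)\mapsto g$ is Galois-equivariant. By \eqref{eq:affine} it takes $m$ to the operation $g-h+k$. Lemma~\ref{lem:quot}, applied to $Z$, now gives a quotient map $d\colon Z\to G_\eta$ with $\pts G_\eta=V_\eta$, and shows that $g-h+k$ is an operation on $G_\eta$. The point $0\in V_\eta$ is fixed by the Galois group, so it is a $\Z$-point. Hence $G_\eta$ is a group scheme.

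The morphism $Z\times Y\to Y$ given by $((x,y),z)\mapsto m(x,y,z)$ descends to an action $G_\eta\times Y\to Y$. The morphism $G_\eta\times Y\to Z$ given by $(g,y)\mapsto(g+y,y)$ has inverse $(x,y)\mapsto(d(x,y),y)$. As $Z=Y\times_{Y/\eta}Y$, this is the torsor property.
\end{proof}

\subsection{Twisted group rings}
A group scheme is \emph{diagonalisable} if it is a product of group schemes $\mu_n$. The next two lemmas are known. The first uses Higman's argument for group rings \cite{Hig}; for the second compare \cite{Fon}.

\begin{lem}
\label{lem:higman}
Let $Y=\Spec R$ be a torsor over $\Z$ under a diagonalisable group scheme $D$. Then $R$ is a twisted group ring. For every root of unity $u\in R$ there is a character $\lambda$ of $\pts D$ with $u(g+y)=\lambda(g)u(y)$ for all $g\in\pts D$ and $y\in\pts Y$.
\end{lem}
\begin{proof}
Kummer theory gives $H^1_{\mathrm{fppf}}(\Spec\Z,\mu_n)=\Z^*/\Z^{*n}$. So for $D=\prod_i\mu_{n_i}$ we have $R\cong\bigotimes_i\Z[X_i]/(X_i^{n_i}-\varepsilon_i)$, where $D$ acts by scaling the variables. The monomials $\prod_iX_i^{e_i}$ with $0\leq e_i<n_i$ form a $\Z$-basis of $R$. It is orthonormal for the inner product $|\pts Y|^{-1}\sum_yu(y)\overline{v(y)}$. A root of unity has length $1$, so up to sign it is a monomial.
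\end{proof}

\begin{lem}
\label{lem:ext}
Let $p$ be a prime and let $D$ be diagonalisable. Then every exact sequence $0\to\Z/p\Z\to E\to D\to0$ of group schemes splits.
\end{lem}
\begin{proof}
By the long exact sequence for $\Ext$ we may assume $D=\mu_q$ with $q$ prime, and only $q=p$ needs an argument. Over $\Z_p$, the identity component $E^0$ maps isomorphically onto $\mu_p$. So $E$ is killed by $p$, and the Galois group acts on $\pts E$ by matrices $\left(\begin{smallmatrix}1&*\\0&\chi\end{smallmatrix}\right)$, where $\chi$ is the cyclotomic character modulo $p$.

The splitting field $M$ of $E$ has degree $1$ or $p$ over $\Q(\zeta_p)$. This extension is unramified at the finite primes not above $p$, and split above $p$. The group $\Gal(\Q(\zeta_p)/\Q)$ acts on its Galois group by $\chi^{-1}$. For $p\leq3$ the field $\Q(\zeta_p)$ has narrow class number $1$. For $p\geq5$ the $\chi^{-1}$-part of its $p$-class group is trivial by Herbrand's theorem \cite[Theorem~6.17]{Was}, because $B_2=1/6$. Hence $M=\Q(\zeta_p)$.

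A decomposition group at $p$ therefore surjects onto $\Gal(M/\Q)$, so the points of $E^0$ form a Galois-stable subgroup of $\pts E$. Its closure in $E$ maps isomorphically onto $\mu_p$ over $\Z_p$. It also does so over $\Z[1/p]$, where both are \'etale. This gives a splitting.
\end{proof}

\begin{defn}
A group scheme $G$ is \emph{simple} if $\pts G$ is a simple Galois module. It is \emph{exotic} if it is simple and not isomorphic to any $\Z/p\Z$ or $\mu_p$. It is a \emph{layer} of $Y\in\cF$ if there are quotient maps $Y\to Y'\to Y''$ of which the second is a $G$-torsor.
\end{defn}

\begin{thm}
\label{thm:structure}
Let $Y=\Spec R\in\cF$ be connected, and suppose that $Y$ has a Taylor operation. Then $Y\to\Spec\Z$ is a composite of torsors under simple group schemes. If $Y$ has no exotic layer, then $R$ is a twisted group ring.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:malcev} there is a Mal'cev operation $m$ on $Y$. We argue by induction on $|\pts Y|$, for all connected $Y$ with a Mal'cev operation. In place of the second assertion we prove the following claim: \emph{if $Y$ has no exotic layer, then the congruence $1$ is central and its group scheme $G_1$ is diagonalisable}. Since $Y/1=\Spec\Z$, this suffices by Lemmas~\ref{lem:torsor} and~\ref{lem:higman}. The case $|\pts Y|=1$ is clear.

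\emph{Step 1: passing to a quotient.} The algebra $(\pts Y,m)$ is nilpotent. The last non-zero member of its lower central series is central and Galois-stable. In its group choose a minimal non-zero Galois-stable subgroup, and let $\eta$ be the congruence formed by the orbits of this subgroup. Then $G=G_\eta$ is simple, and $Y\to Y'=Y/\eta$ is a $G$-torsor. The scheme $Y'$ is connected and has a Mal'cev operation, so the first assertion follows by induction.

Now assume that $Y$ has no exotic layer. Then $G$ is $\Z/p\Z$ or $\mu_p$, and the claim holds for $Y'$. So \eqref{eq:medial} holds identically on $Y'$, and $Y'$ is a torsor under a diagonalisable group scheme $D$.

\emph{Step 2: the identity \eqref{eq:medial} holds on $Y$.} The two sides of \eqref{eq:medial} are morphisms $Y^9\to Y$ that agree modulo $\eta$. Applying the map $d$ of Lemma~\ref{lem:torsor} to this pair gives a morphism $\phi\colon Y^9\to G$, and we must show that $\phi$ is trivial. Arrange the nine variables in a $3\times3$ matrix. By \eqref{eq:affine}, adding $g\in\pts G$ to the entry in position $(i,j)$ adds $(-1)^{i+j}g$ to both sides. So $\phi$ descends to a morphism $Y'^9\to G$.

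Fix $o\in\pts Y$. Put $\ell_1(x)=\ell_3(x)=x$ and $\ell_2(x)=m(o,x,o)$. On the matrix with $x$ in position $(i,j)$ and $o$ elsewhere, the two sides of \eqref{eq:medial} are $\ell_i\ell_j(x)$ and $\ell_j\ell_i(x)$. These are equal, so $\phi$ is trivial on all such matrices. If $G=\Z/p\Z$, then $\phi$ is constant because $Y'^9$ is connected, and we are done. If $G=\mu_p$, then $\phi$ is a root of unity on the $D^9$-torsor $Y'^9$. By Lemma~\ref{lem:higman} it transforms by a character of $\pts D^9$. We have just seen that this character is trivial on each of the nine factors, and that $\phi(o,\ldots,o)=1$. So again $\phi$ is trivial.

\emph{Step 3: the group scheme is diagonalisable.} By Step 2 the congruence $1$ on $\pts Y$ is central, so $Y$ is a torsor under $E=G_1$. Let $Z$ be the closure of $\eta$. The morphisms $Z\subset Y^2\to E$ and $Y^2\to Y'^2\to D$ descend to morphisms $G\to E$ and $E\to D$. These are homomorphisms: on points, the first is the inclusion $V_\eta\subset V_1$, and the second sends a permutation of $\pts Y$ to the induced permutation of $\pts Y'$. Over $\O$, the point $o$ identifies $E\to D$ with the $G$-torsor $Y\to Y'$. Hence
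\[
0\to G\to E\to D\to0
\]
is exact. If $G=\Z/p\Z$, the sequence splits by Lemma~\ref{lem:ext}. Then $Y_\O\cong E_\O$ is disconnected, contrary to Lemma~\ref{lem:conn}. So $G=\mu_p$. The Cartier dual of $E$ is now an extension of \'etale group schemes. It is therefore \'etale over $\Z$, and constant by Minkowski's theorem. Thus $E$ is diagonalisable.
\end{proof}

\section{Exotic group schemes and the classification}
\label{section:exotic}

It remains to find conditions that rule out exotic layers. A simple group scheme is killed by a prime $p$, so its order is a power of $p$.

\begin{prop}
\label{prop:exotic}
Let $G$ be exotic of order $p^d$. Then $p\geq23$ and $d\geq3$, and the image $\Gamma$ of $\Gal(\overline\Q/\Q)$ in the automorphism group of $\pts G$ is not solvable.
\end{prop}
\begin{proof}
The primes $p\leq17$ have Tate's property by work of Abrashkin and Fontaine, and $19$ has it by work of Demb\'el\'e and Schoof; see \cite{Fon,DS}. The only group schemes of order $p$ over $\Z$ are $\Z/p\Z$ and $\mu_p$ \cite{TO}. For odd $p$, a group scheme over $\Z$ of order $p^2$ that is killed by $p$ is a product of two group schemes of order $p$. Serre \cite[\S4.5]{Ser87} deduced this from his modularity conjecture, which is now a theorem \cite{KW}. So $p\geq23$ and $d\geq3$.

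Suppose that $\Gamma$ is solvable. In an inertia group at $p$, choose a topological generator $\tau$ of a complement of the wild inertia. By \cite[Corollaire~3.4.4]{Ray} there are an integer $h$ and a generator $\gamma$ of $\F_{p^h}^*$ such that every eigenvalue of $\tau$ on $\pts G$ has the form $\gamma^{e_0+e_1p+\cdots+e_{h-1}p^{h-1}}$ with all $e_i\in\{0,1\}$. Define Brauer characters using an embedding $\overline\F_p^*\to\mathbb C^*$ that sends $\gamma$ to $\exp(2\pi i/(p^h-1))$.

The module $\pts G\otimes\overline\F_p$ is semisimple and faithful. By the Fong--Swan theorem \cite[Theorem~38]{Ser77} it lifts to a faithful complex representation of $\Gamma$, which we may take to be unitary. There the eigenvalues of $\tau$ have arguments between $0$ and $2\pi/(p-1)<1/2$. So all conjugates of $\tau$ have distance less than $1/2$ from the identity in operator norm. Such elements of a finite unitary group commute, by the lemma of Frobenius used in the proof of Jordan's theorem \cite[Chapter~14]{Isa}. They generate an abelian normal subgroup $\Gamma_0$ of order prime to $p$.

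The inertia groups at $p$ in $\Gamma/\Gamma_0$ are $p$-groups. If they are non-trivial, then $\Q_p^{\mathrm{nr}}(\pts G)$ contains a ramified cyclic extension of $\Q_p^{\mathrm{nr}}$ of degree $p$. Its different then has valuation at least $2(p-1)/p$, where $v(p)=1$. This contradicts Fontaine's upper bound $1+1/(p-1)$ for that valuation \cite{Fon}. Since $\pts G$ is unramified outside $p$, Minkowski's theorem gives $\Gamma=\Gamma_0$. By the Kronecker--Weber theorem, $\Gamma$ is then a quotient of $\F_p^*$. This forces $d=1$, a contradiction.
\end{proof}

\begin{lem}
\label{lem:layer}
Let $Y=\Spec R\in\cF$ be connected with splitting field $K$, and let $G$ be an exotic layer of $Y$ of order $p^d$. Then $p^d$ divides the rank of $R$, and the points of $G$ are defined over $K$. If $R$ is generated as a ring by one element, then $\zeta_p\in K$.
\end{lem}
\begin{proof}
Let $Y\to Y'\to Y''$ be as in the definition of a layer. Both maps have constant degree, since the schemes are connected. This gives the first assertion. The second holds because $\pts G$ acts freely on $\pts Y'$, whose points are defined over $K$.

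Suppose that $R$ has one generator. Then the local rings of $Y_{\overline\F_p}$ have the form $\overline\F_p[x]/(x^k)$, so their ideals are totally ordered. By faithful flatness the same holds for $Y'_{\overline\F_p}$, which therefore has tangent spaces of dimension at most $1$. A point of $Y'$ embeds $G_\O$ in $Y'_\O$ as a fibre of $Y'_\O\to Y''_\O$. So the module $\omega_G$ of invariant differentials, which is killed by $p$, has order $p^\delta$ with $\delta\leq1$. If $\delta=0$, then $G$ is \'etale, hence constant, and not exotic. So $\delta=1$.

By \cite[Th\'eor\`eme~4.1.1]{Ray}, inertia at $p$ acts on the determinant of $\pts G$ by $\chi^\delta$, where $\chi$ is the cyclotomic character modulo $p$. The quotient of the determinant character by $\chi$ is thus unramified at all primes, hence trivial. Therefore $\zeta_p\in K$.
\end{proof}

\begin{thm}
\label{thm:class}
Let $R$ be a reduced order of rank $n\geq1$ with splitting field $K$. Assume that for each prime $p\geq23$ at least one of the following holds:
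\begin{itemize}
\item[(a)] $p^3>n$, or $R$ is a domain and $p^3\nmid n$;
\item[(b)] $R$ is generated by one element and $\zeta_p\notin K$;
\item[(c)] $\Gal(K/\Q)$ is solvable;
\item[(d)] $p$ has Tate's property.
\end{itemize}
Then $\Pi_R\in\P$ if $R\sim C_k$ for some $k\geq0$, and $\Pi_R$ is NP-complete otherwise.
\end{thm}
\begin{proof}
The first assertion is Proposition~\ref{prop:easy}. Let $R_0$ be a core of $R$; it is reduced. By Proposition~\ref{prop:hard} it suffices to show that if $Y=\Spec R_0$ has a Taylor operation $t\colon Y^j\to Y$, then $R_0$ is equivalent to some $C_k$.

Let $Y_1=\Spec R_1$ be a connected component of $Y$. Then $Y_1^j$ is connected by Lemma~\ref{lem:conn}. As $t$ is idempotent, it restricts to a Taylor operation on $Y_1$. The order $R_1$ is a quotient of $R$, and equals $R$ if $R$ is a domain. If $Y_1$ had an exotic layer of $p$-power order, then Proposition~\ref{prop:exotic} and Lemma~\ref{lem:layer} would show that $p\geq23$ and that each of (a)--(d) fails. So $R_1$ is a twisted group ring by Theorem~\ref{thm:structure}. Thus $R_0$ is a product of twisted group rings, and Proposition~\ref{prop:easy} finishes the proof.
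\end{proof}

\section{Undecidability results}
\label{section:undec}

In this section we treat non-reduced cores. As in \cite[Section~7]{Spe}, we encode equations in the multiplication of nilpotent elements. We begin with two reformulations of Hilbert's Tenth Problem.

\subsection{From number fields to orders}

\begin{lem}
\label{lem:promise}
Let $L$ be a number field. There is an algorithm that turns a finite system $\Sigma$ of polynomial equations over $L$ into a finite system $\Sigma'$ with the following properties.
\begin{enumerate}
\item Each equation of $\Sigma'$ has the form $u+v=w$ or $uv=w$, where $u,v,w$ are unknowns or constants from $\O_L$.
\item If $\Sigma$ has a solution in $L$, then $\Sigma'$ has a solution in $\O_L$.
\item If $\Sigma'$ has a solution in $L$, then so does $\Sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix prime numbers $a\equiv1\pmod8$ and $b\equiv1\pmod a$ that are unramified in $L$, and put $P(w)=(w^2-a)(w^2-b)(w^2-ab)$. Then $P$ has no root in $L$. It has a root in $\Z_q$ for every prime $q$; for $q=b$ this follows from quadratic reciprocity. So $P$ has a root modulo every positive integer.

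Clear the denominators in $\Sigma$, homogenise with a new unknown $u_0$, and add the equation $u_0v=P(w)$. In any solution over $L$ we have $u_0\neq0$, which gives (3). For (2), let $u_0\in\Z_{>0}$ be a common denominator of a solution of $\Sigma$. To obtain (1), introduce an unknown for each intermediate sum and product.
\end{proof}

\begin{defn}
Let $K$ be a number field, let $T=K^e$ with standard basis $t_1,\ldots,t_e$, and let $\beta$ be a non-zero symmetric $K$-bilinear map from $T\times T$ to a $K$-vector space. A \emph{$\beta$-system} consists of an integer $n\geq e$ and a finite set $\mathcal A$ of $n\times n$ matrices over $K$. A \emph{solution} is a tuple $y\in T^n$ with $y_i=t_i$ for $i\leq e$ and $\sum_{i,j}a_{ij}\beta(y_i,y_j)=0$ for all $a\in\mathcal A$.
\end{defn}

The ring $S$ in the next proof, and its description by equations, are due to Garreta, Miasnikov and Ovchinnikov \cite{GMO}, building on earlier work of Miasnikov.

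\begin{lem}
\label{lem:bilinear}
Given $\beta$, there are a finite extension $L$ of $K$, a finitely generated subgroup $\Lambda\subset T$, and an algorithm that turns a finite system $\Sigma$ of polynomial equations over $L$ into a $\beta$-system, such that:
\begin{enumerate}
\item if $\Sigma$ has a solution in $L$, then the $\beta$-system has a solution with $y_i\in\Lambda$ for all $i>e$;
\item if the $\beta$-system has a solution, then $\Sigma$ has a solution in $L$.
\end{enumerate}
If $e=1$, then $L=K$.
\end{lem}
\begin{proof}
Let $\overline T\neq0$ be the quotient of $T$ by $\{s:\beta(s,T)=0\}$, with basis $b_1,\ldots,b_k$. Then $\beta$ is non-degenerate on $\overline T$. Let $H$ be the space of $K$-linear endomorphisms $\phi$ of $\overline T$ with $\beta(\phi s,t)=\beta(s,\phi t)$ for all $s,t$. Let $S$ consist of the elements of $H$ that commute with all of $H$. A product of two commuting elements of $H$ lies in $H$, so $S$ is a non-zero commutative $K$-algebra of finite dimension.

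By non-degeneracy, an endomorphism $\phi$ lies in $S$ if and only if
\[
\beta(\phi b_i,b_j)=\beta(b_i,\phi b_j)\quad\text{and}\quad\beta(\phi b_i,\psi b_j)=\beta(\psi b_i,\phi b_j)
\]
for all $i,j$ and all $\psi$ in a basis of $H$. For $\phi_1,\phi_2,\phi_3\in S$, the relations $\phi_1+\phi_2=\phi_3$ and $\phi_1\phi_2=\phi_3$ are respectively equivalent to
\[
\beta(\phi_1b_i+\phi_2b_i,b_j)=\beta(\phi_3b_i,b_j)\quad\text{and}\quad\beta(\phi_1b_i,\phi_2b_j)=\beta(\phi_3b_i,b_j)
\]
for all $i,j$. Represent an unknown $\phi$ by $k$ unknowns in $T$ that lift $\phi b_1,\ldots,\phi b_k$, and represent constant vectors by linear combinations of $y_1,\ldots,y_e$. Then all these conditions are equations of a $\beta$-system.

Let $L$ be the residue field of a local factor of $S$, and let $\rho\colon S\to L$ be the projection. The coefficient field of that factor gives an additive and multiplicative map $\iota\colon L\to S$ with $\rho\iota=\mathrm{id}$. Given $\Sigma$, form $\Sigma'$ as in Lemma~\ref{lem:promise}, apply $\iota$ to its constants, and encode the resulting system over $S$ as above. Choose $\Lambda$ so that its image in $\overline T$ contains every $\iota(\O_L)b_i$. Applying $\iota$ to a solution of $\Sigma'$ in $\O_L$ gives (1), and applying $\rho$ to a solution in $S$ gives (2). If $e=1$, then $S=K$.
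\end{proof}

Now let $C$ be a local $\Q$-algebra of finite dimension that is not a field, and let $K\subset C$ be its coefficient field. Write $C=K[x_1,\ldots,x_e]/I$ with $e\geq1$ and $I\subset(x)^2$. Let $\nu\geq2$ be the largest integer with $I\subset(x)^\nu$. For a polynomial $h$, let $h_\nu$ denote its homogeneous part of degree $\nu$, and put $W=\{g_\nu:g\in I\}\neq0$. For $s,t\in T=K^e$ define
\[
\beta(s,t)\colon W\to K[x],\qquad g\mapsto\partial_s\partial_tg,
\]
where $\partial_s$ is the derivative in the direction $s$. This $\beta$ is symmetric and bilinear, and it is non-zero because $\nu\geq2$. By a \emph{section} of a ring homomorphism we mean a ring homomorphism that is right inverse to it.

\begin{lem}
\label{lem:sections}
From a $\beta$-system $(n,\mathcal A)$ one can compute a local $K$-algebra $B=K[z_1,\ldots,z_n]/J$ of finite dimension and a $K$-algebra map $\pi\colon B\to C$, with $\pi(z_i)=x_i$ for $i\leq e$ and $\pi(z_i)=0$ for $i>e$, such that:
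\begin{enumerate}
\item for every solution $y$, the substitution $x\mapsto\sum_iz_iy_i$ defines a section $s_y$ of $\pi$;
\item if $\pi$ has a section, then the $\beta$-system has a solution.
\end{enumerate}
\end{lem}
\begin{proof}
For $a\in\mathcal A$ put $D_a=\sum_{i,j}a_{ij}\,\partial^2/\partial z_i\partial z_j$. Define
\[
J=\{h\in(z)^\nu: h(x_1,\ldots,x_e,0,\ldots,0)\in I\text{ and }D_ah_\nu=0\text{ for all }a\in\mathcal A\}.
\]
This is an ideal, since $(z_ih)_\nu=0$ for $h\in(z)^\nu$. It contains $(z)^N$ whenever $N>\nu$ and $(x)^N\subset I$. So $B$ is local and can be computed by linear algebra, and $\pi$ is well defined.

Let $y\in T^n$ satisfy $y_i=t_i$ for $i\leq e$, and write $z\cdot y=\sum_iz_iy_i$. For $g\in W$ the chain rule gives
\[
D_a\bigl(g(z\cdot y)\bigr)=\Bigl(\sum_{i,j}a_{ij}\partial_{y_i}\partial_{y_j}g\Bigr)(z\cdot y).
\]
The linear map $z\mapsto z\cdot y$ is onto $T$. Hence $y$ is a solution if and only if $D_a(g(z\cdot y))=0$ for all $a\in\mathcal A$ and $g\in W$. In that case $g(z\cdot y)\in J$ for all $g\in I$, which proves (1).

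Let $s$ be any section. It is $K$-linear, because two embeddings $K\to B$ that agree modulo the maximal ideal are equal, by Hensel's lemma. Lift $(s(x_1),\ldots,s(x_e))$ to a tuple $u$ of polynomials. They have no constant terms, and we write their linear part as $z\cdot y$. From $\pi s=\mathrm{id}$ and $I\subset(x)^2$ we get $y_i=t_i$ for $i\leq e$. For $g\in I$ we have $g(u)\in J$ and $g(u)_\nu=g_\nu(z\cdot y)$. So $y$ is a solution.
\end{proof}

\begin{prop}
\label{prop:lower}
Let $R$ be a core, and let $C$ be a local factor of $R\otimes\Q$ that is not a field, with residue field $K$. Then $\HTP(L)$ is many-one reducible to $\Pi_R$ for some finite extension $L$ of $K$. If the maximal ideal of $C$ is principal, then we can take $L=K$.
\end{prop}
\begin{proof}
Let $\beta$ be attached to $C$ as above, and take $L$ and $\Lambda$ from Lemma~\ref{lem:bilinear}. Given a system $\Sigma$ over $L$, compute its $\beta$-system and then $\pi\colon B\to C$. Write $R\otimes\Q=C\times C'$, and put $\tilde\pi=\pi\times\mathrm{id}\colon B\times C'\to R\otimes\Q$. The kernel of $\tilde\pi$ is nilpotent.

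Write each element $r$ of a fixed basis of $R$ as $(g_r\bmod I,r')$, with $g_r\in K[x]$ and $r'\in C'$. Put $y_i=t_i$ for $i\leq e$, and let each $y_i$ with $i>e$ be a linear combination of fixed generators of $\Lambda$, with new indeterminates as coefficients. Then $(g_r(z\cdot y),r')$ is a polynomial in these indeterminates with coefficients in $B\times C'$. The map $\tilde\pi$ sends its constant coefficient to $r$ and its other coefficients to $0$. In particular, all these coefficients are integral over $\Z$. Let $A$ be the ring they generate, as $r$ runs over the basis. It is an order, and $\tilde\pi(A)\subset R$. We can compute it by adjoining products to the $\Z$-span of $1$ and the generators until this span stops growing.

If $\Sigma$ has a solution, then the $\beta$-system has a solution $y$ obtained by giving integer values to the indeterminates. The homomorphism $s_y\times\mathrm{id}$ then maps $R$ into $A$.

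Conversely, let $\varphi\colon R\to A$ be a homomorphism. As $R$ is a core, $\tilde\pi\varphi$ is injective, so it extends to an automorphism $\sigma$ of $R\otimes\Q$. Then $(\varphi\otimes\Q)\circ\sigma^{-1}$ is a section of $\tilde\pi$. Its component $C\times C'\to B$ sends $(0,1)$ to an idempotent in $\ker\pi$, hence to $0$. So it induces a section of $\pi$, and $\Sigma$ has a solution.
\end{proof}

\subsection{From orders to number fields}
For polynomials there is also a reduction in the other direction. It uses a fact that goes back to Julia Robinson \cite{Rob}. Since we need it to be effective, we recall a proof along the lines of \cite{Poo}.

\begin{lem}
\label{lem:robinson}
Let $K$ be a number field. Given a maximal ideal $\p$ of $\O_K$, one can compute an existential definition in $K$ of the localisation $\O_\p$.
\end{lem}
\begin{proof}
Choose two more maximal ideals $\q_1,\q_2$, and find by search quaternion algebras $Q_j$ over $K$ ramified exactly at $\p$ and $\q_j$. The set $U_j$ of reduced traces of elements of reduced norm $1$ in $Q_j$ is existentially definable. It is contained in $\O_\p$, because $Q_j$ ramifies at $\p$. By the local-global criterion for embedding quadratic fields in $Q_j$, it contains every $t\in\O_\p\cap\O_{\q_j}$ for which $X^2-tX+1$ is irreducible modulo $\p$ and modulo $\q_j$. Every finite field has an irreducible polynomial of this shape. So weak approximation gives $\p\O_\p\subset U_1-U_2\subset\O_\p$. Now add representatives of $\O_K/\p$.
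\end{proof}

\begin{prop}
\label{prop:upper}
Let $f\in\Z[X]$ be monic and non-constant. Then $\Pi_f$ can be decided using oracles for $\HTP(\Q(\alpha))$, where $\alpha$ runs over the multiple roots of $f$.
\end{prop}
\begin{proof}
Given $A$, compute the decomposition $A\otimes\Q=\prod_j(L_j\oplus\n_j)$ into local rings, with coefficient fields $L_j$ and maximal ideals $\n_j$ \cite{LS18}. An element $(s_j+u_j)_j$ is a root of $f$ exactly when each $s_j\in L_j$ is a root of $f$ and $u_j^{e_j}=0$, where $e_j$ is the multiplicity of $s_j$. There are finitely many choices for $s=(s_j)_j$, and we treat each in turn.

The set of $u\in\n=\prod_j\n_j$ with $s+u\in A$ is empty or a coset of $A\cap\n$. It is therefore a finite union of cosets of $\prod_j(A\cap\n_j)$, which we can compute. So it suffices to decide, for a single $j$, whether a given coset of a full lattice in $\n_j$ contains an element $u$ with $u^{e_j}=0$. This is easy if $e_j=1$.

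If $e_j\geq2$, we have an oracle for $K=\Q(s_j)$. Choose a $K$-basis of $\n_j$ for which the coset lies in $\O_K^r$. It is then a finite union of sets $u_0+N\O_K^r$, with $N\in\Z_{>0}$ and $u_0\in\O_K^r$. The condition $u^{e_j}=0$ is a system of homogeneous equations over $K$. Suppose it has a solution $u=u_0+Nw$ with $w\in K^r$ integral at all primes dividing $N$. Then there is an integer $\lambda\equiv1\pmod N$ with $\lambda w\in\O_K^r$, and $\lambda u$ is a solution in $u_0+N\O_K^r$. So we only need to decide whether such a $w$ exists. By Lemma~\ref{lem:robinson}, this is an instance of $\HTP(K)$.
\end{proof}

\begin{thm}
\label{thm:insep}
Let $f\in\Z[X]$ be monic and non-constant, with core $g$. Then $g$ is separable if and only if $\rad f$ has a root in $\Z[X]/(f)$, and in that case $\Pi_f\in\NP$. Otherwise $\Pi_f$ is Turing equivalent to the disjoint union of the problems $\HTP(\Q(\alpha))$, where $\alpha$ runs over the multiple roots of $g$.
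\end{thm}
\begin{proof}
We have $\Pi_f=\Pi_g$. The first part follows from Lemma~\ref{lem:core}(2) and Proposition~\ref{prop:np}. A root $\alpha$ of $g$ of multiplicity $\nu\geq2$ gives a local factor $\Q(\alpha)[x]/(x^\nu)$ of $\Q[X]/(g)$. Now apply Propositions~\ref{prop:lower} and~\ref{prop:upper} to $g$.
\end{proof}

\begin{exmp}
Suppose that $f$ has no integer root and that all its roots are multiple. Then its core $g$ is inseparable. Indeed, otherwise $g^2\mid f$, and by Lemma~\ref{lem:core}(3) the map $\Z[X]/(f)\to\Z[X]/(g)$ has a section. This gives $u\in\Z[X]$ with $g(X+gu)\equiv0\pmod{g^2}$, that is, $1+g'u\equiv0\pmod g$. So $g$ has discriminant $\pm1$, and it has an integer root by Minkowski's theorem, a contradiction. In particular, $\Pi_{(X^2+1)^2}$ is Turing equivalent to $\HTP(\Q(i))$.

On the other hand, $(X^2+1)^2(X^2+4)=(X^3+3X)^2+4$ is equivalent to $X^2+4$, so its problem is NP-complete.
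\end{exmp}

\subsection{The trichotomy}
Bhargava and Burungale \cite[Theorem~A and Corollary~1.4]{BB} prove that $\Z$ is a Diophantine subset of a number field $L$ if $L$ is totally real, and also if the $abc$ conjecture holds over $L$. In both cases $\HTP(L)$ is undecidable.

\begin{thm}
\label{thm:real}
Let $f\in\Z[X]$ be monic and non-constant, with only real roots. If $f$ has an integer root, then $\Pi_f$ is trivial. If it has none, then $\Pi_f$ is NP-complete when $\rad f$ has a root in $\Z[X]/(f)$, and undecidable otherwise.
\end{thm}
\begin{proof}
An integer root gives a root in every order. Assume there is none. Then $\Z[X]/(f)\not\sim C_0$. Also $\Z[X]/(f)\not\sim C_k$ for $k\geq1$, since only the first of these rings maps to $\mathbb R$. If $\rad f$ has a root in $\Z[X]/(f)$, then $f\sim\rad f$, and Theorem~\ref{thm:class} applies to $\Z[X]/(\rad f)$ with condition (b). If not, the core of $f$ has a multiple root $\alpha$. The field $\Q(\alpha)$ is totally real, so $\Pi_f$ is undecidable by Theorem~\ref{thm:insep}.
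\end{proof}

\begin{thm}
\label{thm:tri}
Assume that every prime has Tate's property and that the $abc$ conjecture holds over every number field. Let $R$ be a non-zero order. If $R\sim C_k$ for some $k\geq0$, then $\Pi_R\in\P$. If not, then $\Pi_R$ is NP-complete when $R$ is equivalent to a reduced order, and undecidable otherwise.
\end{thm}
\begin{proof}
Replace $R$ by a core. By Lemma~\ref{lem:core}(2), the core is reduced exactly when $R$ is equivalent to a reduced order. If it is reduced, apply Theorem~\ref{thm:class} with condition (d). If it is not, apply Proposition~\ref{prop:lower}.
\end{proof}

\end{document}
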